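\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\symd}{\widehat{D}}
\newcommand{\ecomp}{C_c^\infty(E)}
\newcommand{\wl}{W^{1,2}_{\loc}(E)}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of essential self-adjointness]
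{A short proof of the Braverman--Milatovic--Shubin theorem on essential self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Braverman, O.~Milatovic and M.~Shubin on the
essential self-adjointness of $H_V=D^*D+V$, where $D$ is a first order elliptic operator
between hermitian vector bundles and the potential $V$ is singular and not bounded below.
Two matched truncations of a solution of $H_Vu=\pm iu$ make the potential cancel from all
estimates. We never split $V$ into positive and negative parts, and we use no domination
condition, negative Sobolev spaces or theory of closed forms. A separate argument based on
the same cancellation shows that the hypothesis $\delta D^*D+V\ge -q$ may be used with
$\delta=1$, a case which those authors left open.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

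\section{Introduction}\label{S:introd}

A Schr\"odinger type expression determines the evolution of a quantum system only after a
self-adjoint domain has been chosen for it. Essential self-adjointness means that there is
exactly one such choice containing the smooth compactly supported sections. One way for it
to fail is that probability reaches infinity in finite time. A classical particle in the
potential $-q$ has speed of order $\sqrt q$, so one expects to exclude this by a lower
bound $-q$ for the potential, together with the divergence of $\int ds/\sqrt q$ along every
path to infinity.

M.~Braverman, O.~Milatovic and M.~Shubin \cite[Theorem~2.7]{bms} proved a very general
theorem of this kind, for operators $H_V=D^*D+V$ on vector bundles with a locally square
integrable potential $V$. Most of their proof is devoted to one local problem. The lower
bound on $V$ is assumed as an inequality of quadratic forms on smooth sections, but it has
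to be applied to a section $u$ of the maximal domain, for which $\la Vu,u\ra$ is not
a priori locally integrable.

The point of this paper is that the local integrability of $\la Vu,u\ra$ is not needed. Put
$\theta=(1+\eps|u|^2)^{-1/2}$, and let $f$ be a real cut-off function. The sections
$f\theta u$ and $f^2\theta^2u$ are bounded. We may therefore insert the first in the form
inequality and test the equation for $u$ against the second. Both operations produce the
same potential term $\int f^2\theta^2\la Vu,u\ra\,d\mu$, so this term can be eliminated
\emph{before} $\eps$ tends to $0$. Two choices of $f$ then finish the proof.

The results are stated in Sect.~\ref{S:main}. The complete proof of the theorem of
\cite{bms} consists of Sects.~\ref{S:elim} and~\ref{S:proof}. It uses only the deficiency
criterion, the Hopf--Rinow theorem, mollifiers, and the product and chain rules in
$W^{1,2}$. Sect.~\ref{S:endpoint} is a supplement, in which we settle a borderline case.

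\section{Main results}\label{S:main}

\subsection{The setting}\label{SS:setting}
Throughout, $M$ is a connected smooth manifold without boundary, carrying a positive smooth
measure $d\mu$, and $E,F$ are hermitian vector bundles over $M$. The rank of $E$ is $m$. We
write $\la\cdot,\cdot\ra$ for the fiberwise products, and $(\cdot,\cdot)$, $\|\cdot\|$ for
the $L^2$ product and norm. All products are linear in the first argument.

We fix a first order differential operator $D\colon\ecomp\to C_c^\infty(F)$ with smooth
coefficients and injective principal symbol, and a fiberwise self-adjoint
$V\in L^2_{\loc}(\End E)$. With $D^*$ the formal adjoint of $D$, the operator
\[
    H_V \ = \ D^*D+V
\]
is symmetric on $\ecomp$. Its adjoint $H_{V,\max}$ acts, in the sense of distributions, on
all $u\in L^2(E)$ with $H_Vu\in L^2(E)$.

Two local hypotheses are made in \cite{bms}. \emph{Assumption~A} asks for a splitting
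$V=V_++V_-$ with $\pm V_\pm\ge0$, such that on each compact set $|V_-|$ is operator bounded
by the scalar Laplacian with relative bound less than $1$. \emph{Assumption~B} asks that
$\Dom(H_{V,\max})$ and $\Dom(H_{V_+,\max})$ both lie in $\wl$. We need only the following
consequence of Assumption~B.

\subsection*{Assumption R}
If $u\in L^2(E)$ and $H_Vu=iu$ or $H_Vu=-iu$, then $u\in\wl$.

\subsection{The metric associated to $D$}\label{SS:metric}
The symbol $\symd(\xi)\colon E_x\to F_x$, $\xi\in T_x^*M$, is determined by the Leibniz rule
\begin{equation}\label{E:leibniz}
    D(fu) \ = \ fDu+\symd(df)u .
\end{equation}
This rule remains valid for locally Lipschitz $f$ and $u\in\wl$. Following \cite{bms}, we
give $M$ the Riemannian metric $g$ for which
$|\xi|^2=\frac1m\Tr\big(\symd(\xi)^*\symd(\xi)\big)$. Its only property that we need is
\begin{equation}\label{E:symbol}
    |\symd(\xi)v| \ \le \ \sqrt m\,|\xi|\,|v|,\qquad \xi\in T^*_xM,\ v\in E_x .
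\end{equation}
Lipschitz constants and the arclength $ds$ refer to $g$. A curve $[a,\infty)\to M$
\emph{goes to infinity} if it eventually stays outside any given compact set.

\begin{Thm}\label{T:main}
Let Assumption~R hold, and let $q\colon M\to[1,\infty)$ and $\delta\in[0,1)$ be such that
\begin{enumerate}
\item[(i)] $q^{-1/2}$ is Lipschitz on $M$, with a constant $L$;
\item[(ii)] $\delta\|Dw\|^2+(Vw,w)\ge-(qw,w)$ for all $w\in\ecomp$;
\item[(iii)] $\int_\gamma q^{-1/2}\,ds=\infty$ for each curve $\gamma$ going to infinity.
\end{enumerate}
Then $H_V$ is essentially self-adjoint on $\ecomp$.
\end{Thm}

Theorem~2.7 of \cite{bms} is this statement with Assumptions~A and~B in place of the weaker
Assumption~R.

\begin{rem}
An essentially self-adjoint $H_V$ satisfies Assumption~R trivially, so under (i)--(iii) the
assumption is both necessary and sufficient. It cannot be omitted. Indeed, for $n\ge5$ and
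$0<\beta+(n-2)^2/4<1$ the operator $-\Delta+\beta|x|^{-2}$ on $\RR^n$ satisfies (i)--(iii)
with $q=1$ by the Hardy inequality, but is not essentially self-adjoint
\cite[Appendix~D]{bms}. Concrete conditions on $V$ which imply Assumption~R are given in
\cite[Theorem~2.3]{bms}.
\end{rem}

It is shown in \cite[Sect.~3.4]{bms} that the theorem fails for $\delta>1$, and the case
$\delta=1$ is left open there. We settle it in Sect.~\ref{S:endpoint}.

\begin{Thm}\label{T:endpoint}
Theorem~\ref{T:main} is also true for $\delta=1$.
\end{Thm}

Taking $q$ constant, we recover \cite[Theorem~2.13]{bms}, again under weaker assumptions.

\begin{Cor}
If Assumption~R holds, $g$ is complete and $H_V$ is bounded below on $\ecomp$, then $H_V$ is
essentially self-adjoint.
\end{Cor}

\subsection{History and comparison with earlier proofs}\label{SS:hist}
Criteria of this type go back to E.~C.~Titchmarsh and D.~B.~Sears \cite{sears}. Non-radial
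$q$ and the form condition (ii) are due to F.~S.~Rofe-Beketov \cite{rb}, and the geometric
condition (iii) to I.~M.~Oleinik \cite{ol}. For locally bounded potentials the argument was
simplified and extended by M.~Shubin \cite{sh}, M.~Braverman \cite{br} and M.~Lesch
\cite{lesch}. From these papers and \cite{bms} we keep the plan of Sect.~\ref{S:proof}:
first bound $q^{-1/2}Du$, then use cut-off functions of M.~Gaffney's type \cite{ga} for the
metric $q^{-1}g$. The localization identity used there is also classical, cf.\
\cite{wien,simader}.

The simplification lies in the treatment of a singular potential. In
\cite[Lemma~6.2 and Sect.~8]{bms} this takes five steps:
\begin{enumerate}
\item[(a)] the operator bound on $V_-$ is converted into a form bound on sections;
\item[(b)] $V_\pm u$ are shown to lie in $W^{-1,2}_{\loc}$, and the Br\'ezis--Browder lemma
\cite{bb} identifies their duality pairings with integrals;
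\item[(c)] the auxiliary operator $H_{V_+}$ is proved to be essentially self-adjoint;
\item[(d)] the Friedrichs construction then shows that $\ecomp$ is a form core for $H_{V_+}$;
\item[(e)] $V_-$ is restored by a limiting argument, which extends (ii) to $W^{1,2}_{\comp}(E)$.
\end{enumerate}
The closest later proof known to us is that of O.~Milatovic \cite{mil}, for $D=\nabla$ and
different local conditions on $V$. It also splits $V$ and relies on a form core theorem for
the positive part. Here Lemma~\ref{L:elim} replaces all of (a)--(e). Working only with
solutions of $H_Vu=\pm iu$ also shortens the estimates of \cite[Sect.~9]{bms}.

Truncation itself is an old device in this subject \cite{bb,ls}, and it occurs in step (b)
for potentials of one sign. Testing an equation with $\theta^2u$ in order to estimate
$\theta u$ is familiar from the regularity arguments of J.~Moser \cite{moser} and of
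H.~Br\'ezis and T.~Kato \cite{bk}. Our observation is that this pairing cancels an arbitrary
hermitian potential against (ii), which makes the splitting of $V$ unnecessary.

For $\delta=1$ and quadratically growing $q$ there are results of T.~Kato \cite{kato} and
P.~Chernoff \cite{ch}. Milatovic \cite{mil} proves that $\nabla^*\nabla+V$ has at most one
self-adjoint extension for a larger class of radial $q$. These proofs use the wave equation.
For related criteria in Euclidean space see \cite{brb,bru}. We do not know of an earlier
proof of Theorem~\ref{T:endpoint} in the present generality. Our proof uses a quadratic
partition of unity, as in the IMS formula \cite[\S3.1]{cfks}. Its idea of controlling a
current by the shifted energy is akin to the commutator method of W.~Faris and R.~Lavine
\cite{fl}.

\section{Elimination of the potential}\label{S:elim}

A densely defined symmetric operator is essentially self-adjoint if and only if neither $i$
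nor $-i$ is an eigenvalue of its adjoint \cite[Corollary to Theorem~VIII.3]{rs}. So for the
rest of the paper we fix a sign and a section $u$ with
\begin{equation}\label{E:def}
    u\in L^2(E),\qquad H_Vu \ = \ \pm iu ,
\end{equation}
and our task is to show that $u=0$. By Assumption~R, $u\in\wl$. By (i), $q$ is continuous.
In this section $\delta$ may be any number in $[0,1]$.

\begin{Lem}\label{L:elim}
For each compactly supported Lipschitz function $f\colon M\to\CC$,
\begin{align}
    \IM\big(Du,D(|f|^2u)\big) \ &= \ \pm\|fu\|^2, \label{E:im}\\
    \RE\big(Du,D(|f|^2u)\big) \ &\le \ \delta\|D(fu)\|^2+\|q^{1/2}fu\|^2. \label{E:re}
\end{align}
\end{Lem}

\begin{proof}
For $w\in\ecomp$, equation \eqref{E:def} and condition (ii) say that
\begin{align}
    (Du,Dw) \ &= \ \pm i(u,w)-\int\la Vu,w\ra\,d\mu, \label{E:weak}\\
    -\int\la Vw,w\ra\,d\mu \ &\le \ \delta\|Dw\|^2+\|q^{1/2}w\|^2. \label{E:form}
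\end{align}
Both relations extend to every \emph{bounded} $w\in W^{1,2}_{\comp}(E)$. Indeed, a partition
of unity and mollification in charts give uniformly bounded smooth sections, supported in a
fixed compact set, which tend to $w$ in $W^{1,2}$ and almost everywhere. The terms
containing $V$ pass to the limit by dominated convergence, since $V$ and $Vu$ are locally
integrable.

For $\eps>0$ put
\[
    u_\eps \ = \ \frac{u}{(1+\eps|u|^2)^{1/2}},\qquad v_\eps \ = \ \frac{u}{1+\eps|u|^2}.
\]
These sections are bounded, and they tend to $u$ in $\wl$ as $\eps\to0$. To see this, note
that in a local orthonormal frame each of them has the form $\eps^{-1/2}\Phi(\eps^{1/2}u)$,
where $\Phi\colon\RR^{2m}\to\RR^{2m}$ is smooth, $\Phi$ and $\Phi'$ are bounded, $\Phi(0)=0$
and $\Phi'(0)=\Id$. By the chain rule its partial derivatives are
$\Phi'(\eps^{1/2}u)\,\partial_ju$, and dominated convergence applies.

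The two truncations are matched so that, pointwise,
\[
    \la u,|f|^2v_\eps\ra \ = \ |fu_\eps|^2,\qquad
    \la Vu,|f|^2v_\eps\ra \ = \ \la Vfu_\eps,fu_\eps\ra .
\]
Hence \eqref{E:weak} with $w=|f|^2v_\eps$ reads
\[
    \big(Du,D(|f|^2v_\eps)\big) \ = \ \pm i\|fu_\eps\|^2-\int\la Vfu_\eps,fu_\eps\ra\,d\mu .
\]
The last integral is real, and \eqref{E:form} with $w=fu_\eps$ estimates it. Thus
\begin{align*}
    \IM\big(Du,D(|f|^2v_\eps)\big) \ &= \ \pm\|fu_\eps\|^2,\\
    \RE\big(Du,D(|f|^2v_\eps)\big) \ &\le \ \delta\|D(fu_\eps)\|^2+\|q^{1/2}fu_\eps\|^2 .
\end{align*}
The potential has disappeared, and we may let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first recall the standard construction of cut-off functions.

\begin{Lem}\label{L:cutoff}
There are compactly supported Lipschitz functions $\chi_k\colon M\to[0,1]$, $k=1,2,\dots$,
such that $\chi_k\to1$ pointwise and $|d\chi_k|\le q^{-1/2}/k$ almost everywhere.
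\end{Lem}

\begin{proof}
Choose a smooth function $p$ with $q\le p\le2q$. The metric $p^{-1}g$ is complete, since a
geodesic which cannot be continued beyond a finite time would give a curve of finite length
going to infinity, contrary to (iii). By the Hopf--Rinow theorem, the $p^{-1}g$-distance $r$
from a fixed point is a proper function. It satisfies $|dr|\le p^{-1/2}\le q^{-1/2}$, so we
can take $\chi_k=\max(1-r/k,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Let $f$ be real, Lipschitz and compactly supported. By \eqref{E:leibniz},
\begin{equation}\label{E:expand}
    \big(Du,D(f^2u)\big) \ = \ \|fDu\|^2+2\big(fDu,\symd(df)u\big),
\end{equation}
and the real part of the right hand side equals $\|D(fu)\|^2-\|\symd(df)u\|^2$. So
Lemma~\ref{L:elim} gives
\begin{align}
    (1-\delta)\|D(fu)\|^2 \ &\le \ \|\symd(df)u\|^2+\|q^{1/2}fu\|^2, \label{E:energy}\\
    \|fu\|^2 \ &\le \ 2\big|\big(fDu,\symd(df)u\big)\big|. \label{E:flux}
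\end{align}

First take $f=\chi_kq^{-1/2}$. Then $q^{1/2}f\le1$ and $|df|\le L+1$, so that
$\|\symd(df)u\|\le\sqrt m\,(L+1)\|u\|$ by \eqref{E:symbol}. Since
$fDu=D(fu)-\symd(df)u$, inequality \eqref{E:energy} yields
\[
    \|\chi_kq^{-1/2}Du\| \ \le \ C\|u\|,
\]
where $C$ depends only on $m$, $L$ and $\delta$.

Now take $f=\chi_k$ in \eqref{E:flux}. By \eqref{E:symbol} and Lemma~\ref{L:cutoff},
\[
    \|\chi_ku\|^2 \ \le \ \frac{2\sqrt m}{k}\,\|\chi_kq^{-1/2}Du\|\,\|u\|
    \ \le \ \frac{2\sqrt m\,C}{k}\,\|u\|^2 .
\]
Letting $k\to\infty$, we obtain $u=0$. \hfill$\square$

\section{Proof of Theorem \ref{T:endpoint}}\label{S:endpoint}

When $\delta=1$, inequality \eqref{E:energy} says nothing about $Du$. We use complex $f$ in
Lemma~\ref{L:elim} to estimate instead the current
\[
    J(\omega) \ = \ \IM\big(Du,\symd(\omega)u\big),
\]
which is a linear function of a bounded, compactly supported real $1$-form $\omega$.

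\begin{Lem}\label{L:current}
Let $\psi,\alpha$ be real compactly supported Lipschitz functions. Then
$J(d(\psi^2))=\pm\|\psi u\|^2$, and
\begin{equation}\label{E:current}
    2|J(\psi^2d\alpha)| \ \le \
    \int\big(2m|d\psi|^2+2m\psi^2|d\alpha|^2+q\psi^2\big)\,|u|^2\,d\mu .
\end{equation}
\end{Lem}

\begin{proof}
The first claim follows from \eqref{E:im} and \eqref{E:expand}. For the second, let
$f=\psi e^{i\alpha}$. Then $D(fu)=e^{i\alpha}(\psi Du+h)$, where
$h=\symd(d\psi)u+i\psi\symd(d\alpha)u$. Expanding the square and using \eqref{E:expand}, we
get
\[
    \|D(fu)\|^2 \ = \ \RE\big(Du,D(\psi^2u)\big)+2J(\psi^2d\alpha)+\|h\|^2 .
\]
Thus \eqref{E:re} with $\delta=1$ becomes
$-2J(\psi^2d\alpha)\le\|h\|^2+\|q^{1/2}\psi u\|^2$. We estimate $h$ by \eqref{E:symbol}, and
repeat the argument with $-\alpha$ in place of $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{T:endpoint}}
We decompose $M$ into regions on which $\rho=q^{-1/2}$ is constant up to a bounded factor.
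Let $t=-\ln\rho\ge0$, so that $|dt|\le L/\rho$. For $j=0,1,2,\dots$ put
\[
    S_j \ = \ \{|t-j|<1\},\qquad
    \eta_j \ = \ \begin{cases}\cos\frac{\pi}{2}(t-j)&\text{on } S_j,\\
                              0&\text{elsewhere.}\end{cases}
\]
The functions $\eta_j$ are locally Lipschitz, $|d\eta_j|\le2L/\rho$, and $\sum_j\eta_j^2=1$.
No point lies in more than two of the sets $S_j$.

Fix $k$, take $\chi_k$ from Lemma~\ref{L:cutoff}, and define
\[
    a_j \ = \ k^{-1/2}e^{-j},\qquad \psi_j \ = \ a_j\chi_k\eta_j,\qquad
    \alpha_j \ = \ a_j^{-2}\chi_k^2 .
\]
Only finitely many $\psi_j$ are non-zero, because $t$ is bounded on $\supp\chi_k$, and
\begin{equation}\label{E:sum}
    2\sum_j\psi_j^2\,d\alpha_j \ = \ 2\chi_k^2\,d(\chi_k^2) \ = \ d(\chi_k^4).
\end{equation}
On $S_j$ we have $e^{-1}\rho\le k^{1/2}a_j\le e\rho$. Since $|d\chi_k|\le\rho/k\le1$, it
follows that almost everywhere on $S_j$
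\[
    |d\psi_j| \ \le \ \frac{e(1+2L)}{\sqrt k},\qquad
    \psi_j|d\alpha_j| \ \le \ \frac{2|d\chi_k|}{a_j} \ \le \ \frac{2e}{\sqrt k},\qquad
    q^{1/2}\psi_j \ \le \ \frac{e}{\sqrt k}.
\]
Outside $S_j$ these three quantities vanish almost everywhere. Hence Lemma~\ref{L:current}
and \eqref{E:sum} give
\[
    \|\chi_k^2u\|^2 \ = \ \big|J(d(\chi_k^4))\big|
    \ \le \ \sum_j2\big|J(\psi_j^2d\alpha_j)\big| \ \le \ \frac{C}{k}\,\|u\|^2,
\]
where $C$ depends only on $m$ and $L$. Letting $k\to\infty$, we obtain $u=0$.
\hfill$\square$

\end{document}
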